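# Unbiased estimation of a sparse vector: the Barankin bound for every design, and the threshold at 8 log N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Barankin bound for a sparse vector observed through an arbitrary full-rank matrix in Gaussian noise. We give an exact series, two-sided closed-form bounds, and the exact high-SNR asymptotics. For orthonormal designs we then show that no single unbiased estimator comes close to this bound across the threshold region. The Barankin bound reaches the oracle risk when the squared nonzero entries are about $\sigma^2\log N$. A single unbiased estimator needs $8\sigma^2\log N$, and this is sharp. We find its best possible excess risk up to universal constants, and the exact profile of the transition.

## 1. Setting and known results

Let $1\le S<N$ and $\mathcal X_S=\{x\in\mathbb R^N:\|x\|_0\le S\}$. We observe
$$y\sim\mathcal N(Ax,\sigma^2I_M),\qquad x\in\mathcal X_S ,$$
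where $A$ has full column rank. Put $G=A^{\mathsf T}A$. An estimator $\delta$ is *unbiased* if $E_x\delta=x$ for all $x\in\mathcal X_S$. The *Barankin bound* is
$$B(x_0)=\inf_{\delta\text{ unbiased}}E_{x_0}|\delta-x_0|^2 .$$

Jung, Ben-Haim, Hlawatsch and Eldar [1, 2] gave upper and lower bounds on $B$ when $G=I$, and used them to predict the threshold SNR. They also showed that no estimator attains $B$ everywhere. In [1] they posed the extension to arbitrary $A$ as an open problem. The best results I know are the following.

* **Orthonormal designs.** Jung, Schmutzhard, Hlawatsch, Ben-Haim and Eldar [5] found $B$ exactly. For $G=I$ and $\|x_0\|_0=S$,
$$B(x_0)=S\sigma^2+(N-S)\sigma^2\Big[1-\prod_{l\in\operatorname{supp}x_0}\big(1-e^{-x_{0,l}^2/\sigma^2}\big)\Big].\tag{1}$$
* **General designs.** If $\|x_0\|_0<S$, then $B=\sigma^2\operatorname{tr}G^{-1}$. If $x_0$ has support $T_0$ of size $S$, then $B\ge \mathrm{CRB}:=\sigma^2\operatorname{tr}(A_{T_0}^{\mathsf T}A_{T_0})^{-1}$. Both facts follow from Ben-Haim and Eldar [3]. Better lower bounds and a formal Hilbert-space characterization are given in [4, 5]. I know of no matching upper bound.
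* **One estimator for many signals.** For $G=I$ and $S=o(N)$, biased estimators reach the oracle risk $S\sigma^2$ once all squared nonzero entries exceed $(2+\epsilon)\sigma^2\log(N/S)$ [6]. Variance bounds at the origin under bias constraints appear in [7]. I know of no previous determination of the threshold for unbiased estimators.

## 2. New results

### Arbitrary designs

Fix $x_0$ with support $T_0$, $|T_0|=S$. Let $V_T$ be the span of the columns $a_i$, $i\in T$, and let $P_T$ be the orthogonal projection onto $V_T$. Put $W=A^\dagger(I-P_{T_0})$. For $|T|=S$ define
$$\nu_T=P_TAx_0,\qquad d_T=|Ax_0-\nu_T|,\qquad \Delta_T=e^{-d_T^2/\sigma^2}\big(|W\nu_T|^2+\sigma^2\|WP_T\|_F^2\big).$$
Note that $\Delta_{T_0}=0$.

Let $d=\min_{T\ne T_0}d_T>0$, and let $\mathcal D$ be the set of distinct points $\nu_T$ with $d_T=d$. For $\nu\in\mathcal D$, let $Q_\nu$ be the orthogonal projection onto the sum of those $V_T$, $|T|=S$, that contain $\nu$.

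Let $\mathcal I_m$ be the set of multi-indices $\alpha\in\mathbb Z_{\ge0}^N$ of degree $m$ with at most $S$ nonzero entries. Let $K_m$ be the matrix of permanents $(\operatorname{per}G[\alpha,\alpha'])_{\alpha,\alpha'\in\mathcal I_m}$. Here $G[\alpha,\alpha']$ repeats row $i$ of $G$ $\alpha_i$ times and column $j$ $\alpha'_j$ times.

**Theorem 1.** *Let $A$ be any matrix of full column rank.*

*(a) With $\theta=Gx_0/\sigma$,*
$$B(x_0)=\sigma^2e^{-|Ax_0|^2/\sigma^2}\sum_{m\ge1}\ \sum_{\alpha,\alpha'\in\mathcal I_m}(K_m^{-1})_{\alpha\alpha'}\langle\nabla_\theta\theta^\alpha,\nabla_\theta\theta^{\alpha'}\rangle-|x_0|^2 .$$

*(b) Let $\lambda$ be the least eigenvalue of the Gram matrix of the normalized columns of $A$. For every $\sigma>0$,*
$$\max_{|T|=S}\Delta_T\ \le\ B(x_0)-\mathrm{CRB}\ \le\ (16/\lambda)^{S(S+1)}\sum_{|T|=S}\Delta_T .$$

*(c) There is $\eta=\eta(A,x_0)>0$ such that, as $\sigma\to0$,*
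$$B(x_0)-\mathrm{CRB}=e^{-d^2/\sigma^2}\Big[\sum_{\nu\in\mathcal D}\big(|W\nu|^2+\sigma^2\|WQ_\nu\|_F^2\big)+O(e^{-\eta/\sigma^2})\Big].$$

For $G=I$ we have $K_m=\operatorname{diag}(\alpha!)$, and (a) sums to (1). The lower bound in (b) is essentially that of [4], applied to $WAx$. The main new statements are the upper bound in (b) and part (c).

Part (b) determines $B-\mathrm{CRB}$ up to a factor independent of $x_0$ and $\sigma$. The sum in (c) is positive, because $V_T\not\subset V_{T_0}$ for $T\neq T_0$. Its prefactor is of order $\sigma^2$ for orthonormal designs, but of order $1$ as soon as some $W\nu\ne0$.

### A single estimator

Now take $A=I$, the model of [1], and $\sigma=1$. For general $\sigma$, replace $\xi$ below by $\xi/\sigma$ and multiply risks by $\sigma^2$.

The estimator attaining (1) is built from the unknown $x_0$. The corresponding quantity for a single estimator is
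$$R(\xi)=\inf_{\delta\text{ unbiased}}\ \sup_{x\in\Theta(\xi)}E_x|\delta-x|^2,$$
where $\Theta(\xi)$ is the set of vectors with exactly $S$ nonzero entries, each of modulus at least $\xi$.

Let $Z$ be standard normal and $\bar\Phi(t)=P(Z>t)$. Define $b$ by $P(|Z|>b)=1/N$. Then $b>2/3$, and $b^2\sim2\log N$ as $N\to\infty$. Put
$$\omega(\xi)=\bar\Phi(\xi-b)+(1+\xi)e^{-\xi^2/4}.$$

**Theorem 2.** *There are universal constants $c,C>0$ such that, for all $1\le S\le N/2$ and $\xi>0$,*
$$cN\min\{1,S\omega(\xi)\}\le R(\xi)-S\le CN\min\{1,S\omega(\xi)\}.$$
*The explicit unbiased estimator (8), which does not depend on $\xi$, has risk at most $S+CNS\omega(\xi)$ on $\Theta(\xi)$ for every $\xi$.*

**Theorem 3.** *Let $N\to\infty$ with $S=o(N)$. Suppose that $\xi/b\to\beta\in(1,2+\sqrt2)$ and $S\bar\Phi(\xi-b)\to0$. Then*
$$R(\xi)-S\ \sim\ S\,\frac{\Gamma(1-1/\beta)^\beta}{2\,\Gamma(1+\beta)}\,e^{\xi b-\xi^2/2}.$$
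*In particular, for every sequence $S=o(N)$ and every fixed $t\in\mathbb R$,*
$$\frac{R(2b+t/b)}{S}\longrightarrow1+\frac\pi4e^{-t}.\tag{2}$$

Since $R$ is nonincreasing, (2) shows that $R\sim S$ if and only if $b(\xi-2b)\to+\infty$. The comparison with the best bound obtainable from (1) is as follows.

| | $\sup_{\Theta(\xi)}B$ | $R(\xi)$ |
|---|---|---|
| threshold for risk $\sim S$, when $S=o(N)$ | $\xi^2\sim\log N$ | $\xi^2\sim8\log N$ |
| value at $\xi^2=\tfrac32\log N$, $N\to\infty$ | $\sim S$ | $\asymp N$ |
| excess over $S$ as $\xi\to\infty$, with $N,S$ fixed | $\asymp e^{-\xi^2}$ | $\asymp\xi e^{-\xi^2/4}$ |

Thus in high dimension even the exact Barankin bound places the threshold of unbiased estimation about 9 dB too low.

## 3. Proof of Theorem 1

By scaling, take $\sigma=1$ except in part (c). By sufficiency, replace $y$ by its projection onto $V=\operatorname{range}A$. Let $a_k^*\in V$ be the rows of $A^\dagger$, so that $\langle a_k^*,a_i\rangle=1_{\{k=i\}}$ and $\langle a_k^*,a_i^*\rangle=(G^{-1})_{ki}$.

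### 3.1 Fock space

We use the reproducing-kernel method of [4, 5] in the following form. Let $\mathcal F$ be the completion of the real polynomials on $V$ under $\langle f,g\rangle=(f(\partial)g)(0)$. Its reproducing kernel is $e^{\langle z,z'\rangle}$, and multiplication by $\langle v,z\rangle$ is adjoint to $\partial_v$.

The map $\Pi_Tf=f\circ P_T$ is an orthogonal projection, whose kernel consists of the functions vanishing on $V_T$. Let $\Pi$ be the orthogonal projection onto the closed sum of the ranges of the $\Pi_T$, $|T|=S$. Then $\Pi f$ is the element of least norm that agrees with $f$ on $A\mathcal X_S$.

Put $k_\mu(z)=e^{\langle\mu,z\rangle-|\mu|^2/2}$ and $f_{v,\mu}(z)=\langle v,z\rangle k_\mu(z)$. Direct calculation gives
$$\begin{aligned}\Pi_Tf_{v,\mu}&=e^{-|\mu-P_T\mu|^2/2}f_{P_Tv,P_T\mu},\\ \langle f_{v,\mu},f_{v',\mu'}\rangle&=e^{-|\mu-\mu'|^2/2}\big(\langle v,v'\rangle+\langle v,\mu'\rangle\langle v',\mu\rangle\big).\end{aligned}\tag{3}$$

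Let $\mu=Ax_0$. Map $h\in L^2(\mathcal N(\mu,I))$ to the function $z\mapsto k_\mu(z)\int h\,d\mathcal N(z,I)$. The likelihood ratio of $\mathcal N(z',I)$ goes to $e^{\langle\cdot,z'\rangle}/k_\mu(z')$. These two families are total and have the same inner products, so the map is unitary onto $\mathcal F$. Hence the least second moment at $x_0$ of an unbiased estimator of $x_k$ is $\|\Pi f_{a_k^*,\mu}\|^2$.

**Proof of (a).** The range of $\Pi$ is the orthogonal sum of its homogeneous parts. The part of degree $m$ has the basis $a^\alpha=\prod_i\langle a_i,z\rangle^{\alpha_i}$, $\alpha\in\mathcal I_m$, whose Gram matrix is $K_m$. Moreover
$$\langle f_{a_k^*,\mu},a^\alpha\rangle=e^{-|\mu|^2/2}\,\partial_x^\alpha\big(x_ke^{\langle\theta,x\rangle}\big)\big|_{x=0}=e^{-|\mu|^2/2}\,\partial_{\theta_k}\theta^\alpha .$$
Project in each degree, sum over $k$, and subtract $|x_0|^2$. ∎

Write $a_k^*=P_{T_0}a_k^*+w_k$, where $w_k$ is the $k$th row of $W$. By (3), $\Pi_{T_0}$ fixes $f_{P_{T_0}a_k^*,\mu}$ and annihilates $f_{w_k,\mu}$. The first function has squared norm $|P_{T_0}a_k^*|^2+x_{0,k}^2$, and $\sum_k|P_{T_0}a_k^*|^2=\mathrm{CRB}$. Using (3) once more, we obtain
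$$B(x_0)-\mathrm{CRB}=\sum_k\|\Pi f_{w_k,\mu}\|^2,\qquad \Delta_T=\sum_k\|\Pi_Tf_{w_k,\mu}\|^2.\tag{4}$$

### 3.2 An extension inequality

**Lemma 4.** *For all $f\in\mathcal F$,*
$$\|\Pi f\|^2\le(16/\lambda)^{S(S+1)}\sum_{|T|=S}\|\Pi_Tf\|^2 .$$

A version with an unspecified constant can be deduced from Hartz's theorem that finite sums of Fock spaces are closed [9]. The proof below does not use that theorem, and its constant is independent of $N$.

*Proof.* Rescaling columns does not change the $V_T$, so assume $|a_i|=1$. Then $\|G^{-1}\|=1/\lambda\ge1$. Write $x_i=\langle a_i^*,z\rangle$, $x^J=\prod_{i\in J}x_i$ and $\partial^J=\prod_{i\in J}\partial_{a_i^*}$. Put $\kappa=(4/\lambda)^S$.

*Step 1.* Let $j\le S$. For each $|T|=j$ let $h_T$ be a polynomial with $h_T=h_T\circ P_T$. We claim that
$$\Big\|\sum_{|T|=j}x^Th_T\Big\|^2\le\kappa\sum_{|T|=j}\|\Pi_T(x^Th_T)\|^2.\tag{5}$$

In orthonormal coordinates, Leibniz's rule applied to $\langle p(\partial)(ph),h\rangle$ gives the Newman–Shapiro identity [8]
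$$\|ph\|^2=\sum_\alpha\|(\partial^\alpha p)(\partial)h\|^2/\alpha! .$$
In particular $\|ph\|\ge\|p(\partial)h\|$ and $\|\langle v,\cdot\rangle h\|\ge|v|\,\|h\|$.

Let $\tilde x_i=\langle P_Ta_i^*,z\rangle$. For $i\in T$ we have $|P_Ta_i^*|\ge\langle a_i^*,a_i\rangle=1$, and for $i\notin T$ we have $P_Ta_i^*=0$. Hence $\partial^Jh_T=0$ unless $J\subset T$, and for $J\subset T$,
$$\|\partial^Jh_T\|\le\|\tilde x^Jh_T\|\le\|\tilde x^Th_T\|=\|\Pi_T(x^Th_T)\|.\tag{6}$$

Leibniz's rule also gives
$$\langle x^Th_T,x^{T'}h_{T'}\rangle=\sum_{\substack{J\subset T,\ J'\subset T'\\|J|=|J'|}}\operatorname{per}\big(G^{-1}[T\setminus J,T'\setminus J']\big)\,\langle\partial^{J'}h_T,\partial^Jh_{T'}\rangle .$$
The matrix $(\operatorname{per}G^{-1}[U,U'])_{|U|=|U'|=m}$ is a compression of $(G^{-1})^{\otimes m}$, so its norm is at most $\lambda^{-m}$. For fixed $J,J'$, the sum over $T,T'$ is therefore at most
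$$\tfrac12\lambda^{-S}\Big(\sum_{T\supset J}\|\partial^{J'}h_T\|^2+\sum_{T'\supset J'}\|\partial^Jh_{T'}\|^2\Big).$$
Now sum over $J,J'$. Each $T$ contains at most $4^S$ pairs $(J,J')$, so (6) gives (5).

*Step 2.* By density, assume $f$ is a polynomial. By induction on $|T|\le S$ we construct $F_T=x^Th_T$, with $h_T=h_T\circ P_T$, such that $\sum_{U\subset T}F_U=f$ on $V_T$.

Note that $F_U$ vanishes on $V_T$ unless $U\subset T$. By the induction hypothesis, $f-\sum_{U\subsetneq T}F_U$ therefore vanishes on every $V_{T\setminus\{i\}}$, $i\in T$. Its restriction to $V_T$ is thus divisible by $x^T$. Let $h_T$ be the quotient composed with $P_T$.

Put $\rho_T=\|\Pi_TF_T\|$. Applying (5) to single terms gives
$$\rho_T\le\|\Pi_Tf\|+\sqrt\kappa\sum_{U\subsetneq T}\rho_U .$$
Since $\|\Pi_Uf\|\le\|\Pi_Tf\|$ for $U\subset T$, induction yields $\rho_T\le(2^S\sqrt\kappa)^{|T|}\|\Pi_Tf\|$.

The polynomial $F=\sum_{|U|\le S}F_U$ agrees with $f$ on $A\mathcal X_S$. By (5),
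$$\|\Pi f\|^2\le\|F\|^2\le(S+1)\kappa\sum_{|U|\le S}\rho_U^2\le(S+1)2^S\kappa\,(4^S\kappa)^S\sum_{|T|=S}\|\Pi_Tf\|^2 .$$
The constant is at most $(4^S\kappa)^{S+1}=(16/\lambda)^{S(S+1)}$. ∎

**Proof of (b).** Combine (4), Lemma 4, and $\|\Pi_Tf\|\le\|\Pi f\|$. ∎

**Proof of (c).** Fix a row $w$ of $W$, and put
$$f=f_{w,\mu/\sigma},\qquad \tilde f=e^{-d^2/(2\sigma^2)}\sum_{\nu\in\mathcal D}f_{Q_\nu w,\nu/\sigma}.$$
If $v,\nu\in V_T$, then $\Pi_T$ fixes $f_{v,\nu/\sigma}$. By the definition of $Q_\nu$, it follows that $\Pi\tilde f=\tilde f$.

Call a function *negligible* if its norm is $O(e^{-(d^2+\eta)/(2\sigma^2)})$ for some $\eta>0$. We show that $\Pi_T(f-\tilde f)$ is negligible for each $|T|=S$. By (3), the terms of $\Pi_T\tilde f$ with $\nu\notin V_T$ are negligible. For the rest there are three cases.

* If $T=T_0$, then $\Pi_Tf=0$. The terms with $\nu\in V_T$ also vanish, since $P_TQ_\nu w=P_Tw=0$.
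* If $d_T>d$, then $\Pi_Tf$ is negligible, and no $\nu\in\mathcal D$ lies in $V_T$.
* If $d_T=d$, then $\nu_T$ is the only point of $\mathcal D$ in $V_T$, by uniqueness of the nearest point. Since $P_TQ_{\nu_T}=P_T$, its term equals $\Pi_Tf$ exactly.

By Lemma 4, $\Pi f-\tilde f$ is negligible. By (3), the inner products between distinct summands $f_{Q_\nu w,\nu/\sigma}$ are exponentially small. After decreasing $\eta$,
$$\|\Pi f\|^2=e^{-d^2/\sigma^2}\Big[\sum_{\nu\in\mathcal D}\big(|Q_\nu w|^2+\langle w,\nu\rangle^2/\sigma^2\big)+O(e^{-\eta/\sigma^2})\Big].$$
Sum over the rows of $W$, multiply by $\sigma^2$, and use (4). ∎

## 4. The estimator and the upper bound in Theorem 2

From now on $A=I$, $\sigma=1$ and $n=N-S\ge N/2$. The letters $c,C$ denote universal positive constants. With $Z,Z'$ independent standard normals, put
$$p(t)=P(|Z|>t),\qquad q=P(|\xi+Z|\le b),\qquad \chi=E\big[Z^2\,1\{|\xi+Z'|\le|Z|\}\big].$$
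Then
$$\tfrac23\bar\Phi(\xi-b)\le q\le\bar\Phi(\xi-b),\qquad \chi\le C(1+\xi)e^{-\xi^2/4}.\tag{7}$$
For the first estimate, log-concavity shows that $\bar\Phi(\xi+b)/\bar\Phi(\xi-b)$ is at most its value $1/(2N-1)$ at $\xi=0$. For the second, a rotation gives
$$\chi\le2E[Z^21\{Z-Z'\ge\xi\}]=E[(Z^2+1)1\{Z\ge\xi/\sqrt2\}].$$

For $N-1$ real variables $u_j$ define the multilinear polynomial
$$\Psi(u)=\sum_{|J|\ge n}\pi_J(u),\qquad \pi_J(u)=\prod_{j\in J}u_j\prod_{j\notin J}(1-u_j).$$
Since $\sum_J\pi_J=1$, it has three properties.

1. If at least $n$ variables equal $1$, then $\Psi=1$.
2. If at least $S$ variables equal $0$, then $\Psi=0$.
3. If $0\le u_j\le1+\epsilon$ for all $j$, then $\sum_J|\pi_J|\le K:=(1+2\epsilon)^{N-1}$. Hence $-\frac{K-1}2\le\Psi\le\frac{K+1}2$.

Define
$$\delta_k^*(y)=y_k\,\Psi\bigg(\Big(\frac{1\{|y_j|\le\tau_k\}}{1-p(\tau_k)}\Big)_{j\ne k}\bigg),\qquad\tau_k=\max(b,|y_k|).\tag{8}$$
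Conditioning on a data-dependent threshold to retain unbiasedness is an idea familiar from priority sampling [10].

Since $p(\tau_k)\le1/N$, property 3 holds with $K\le e^{2Np(\tau_k)}\le e^2$. In particular $|\Psi|\le5$.

**Unbiasedness.** If $x_k=0$, then $E_x\delta_k^*=0$, because $\delta_k^*$ is odd in $y_k$. If $x_k\neq0$, at least $n$ other coordinates of $x$ vanish. Given $y_k$, the arguments of $\Psi$ are independent, and at least $n$ of them have mean $1$. Multilinearity and property 1 give $E_x[\Psi\mid y_k]=1$. Hence $E_x\delta_k^*=x_k$.

**Risk.** Let $x\in\Theta(\xi)$ have support $T$. For $l\in T$, the variable $|y_l|$ is stochastically at least $|\xi+Z'|$.

If $k\notin T$, property 2 shows that $\delta_k^*=0$ unless $|y_l|\le\tau_k$ for some $l\in T$. Therefore
$$E_x[(\delta_k^*)^2;\,|y_k|\le b]\le25Sq,\qquad E_x[(\delta_k^*)^2;\,|y_k|>b]\le25S\chi.\tag{9}$$

A random variable in $[m_0,m_1]$ with mean $1$ has variance at most $(m_1-1)(1-m_0)$. So for $k\in T$,
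$$\operatorname{Var}(\Psi\mid y_k)\le(K^2-1)/4\le CNp(|y_k|).$$
Using $t^2p(t)\le E[Z^2;|Z|>t]$, we get
$$E_x(\delta_k^*-x_k)^2-1=E_x\big[y_k^2\operatorname{Var}(\Psi\mid y_k)\big]\le CN\chi.\tag{10}$$

Summing over $k$ and using (7), the risk is at most $S+CNS\omega(\xi)$. The unbiased estimator $y$ has risk $N$. Together these prove the upper bounds in Theorem 2. ∎

## 5. The lower bound in Theorem 2

Let $\delta$ be unbiased, with finite risk on $\Theta(\xi)$. If the whole line $x+\mathbb R\mathbf e_k$ lies in $\mathcal X_S$, we may differentiate the mean along this exponential family. This gives
$$E_x[(y_k-x_k)\delta_k]=1.\tag{11}$$
Let $y_T$ be $y$ with its entries outside $T$ set to zero. If $x\in\Theta(\xi)$ has support $T$, then (11) yields
$$E_x|\delta-x|^2=S+E_x|\delta-y_T|^2 .$$

Put $L(t)=e^{-\xi^2/2}\cosh(\xi t)$, $L_j=L(y_j)$ and $L_T=\prod_{j\in T}L_j$. The excess risk, averaged over all vectors with exactly $S$ nonzero entries equal to $\pm\xi$, is
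$$\mathcal E=\binom NS^{-1}\sum_{|T|=S}E_0\big[L_T|\delta-y_T|^2\big].\tag{12}$$
We bound $\mathcal E$ below in two ways.

### 5.1 The cost of unbiasedness at sparser vectors

Define
$$g(s)=E(1-e^{-sL(Z)}),\qquad \ell=L(b),\qquad s_0=1/L(0),\qquad I_a=\int_0^{s_0}e^{-ang(s)}ds .$$

**Lemma 5.**
$$\frac S{\mathcal E}\le\frac SN+\frac{I_1+\frac43(e^{3Sq}-1)I_{1/2}}{1-e^{-n}}.$$

*Proof.* Fix $k$, and let $e_m$ be the $m$th elementary symmetric polynomial in $(L_j)_{j\ne k}$. Apply (11) to the vectors with $S-1$ entries $\pm\xi$ and $x_k=0$. Averaging over signs and summing over supports gives
$$E_0[y_k\delta_ke_{S-1}]=\binom{N-1}{S-1}.$$
By Cauchy–Schwarz and symmetry,
$$E_0[\delta_k^2e_S]\ge\frac{\binom{N-1}{S-1}^2}{E_0[e_{S-1}^2/e_S]}=\frac{\binom{N-1}{S-1}}{E_*[e_{S-1}/e_S]}.$$
Under $E_*$, the coordinates $j\ne k$ consist of $S-1$ "signals" with mean $\xi$ and $n$ "nulls" with mean $0$. Keeping only the coordinates $k\notin T$ in (12), we obtain
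$$S/\mathcal E\le E_*[e_{S-1}/e_S].$$

For a list $v$ of positive numbers and $t>0$,
$$\frac{e_m(v,t)}{e_{m+1}(v,t)}=\frac{e_m(v)+te_{m-1}(v)}{e_{m+1}(v)+te_m(v)}\le\frac1t+\frac{e_{m-1}(v)}{e_m(v)}.$$
Use this repeatedly to remove every signal with $|y_l|>b$. The number $D$ of remaining signals is $\operatorname{Bin}(S-1,q)$ and is independent of the nulls.

Let $v$ be the list of the remaining $n+D$ values $L_j$, and let $\Lambda$ be the sum of its $n$ smallest members. Then
$$(D+1)e_{D+1}(v)=\sum_{|J|=D}\Big(\prod_{j\in J}v_j\Big)\sum_{j\notin J}v_j\ge\Lambda e_D(v).$$
It follows that
$$\frac{e_{S-1}}{e_S}\le\sum_{l\text{ signal}}\frac{1\{|y_l|>b\}}{L_l}+\frac{D+1}\Lambda .$$
Each term of the sum has expectation $p(b)=1/N$. Since $\Lambda\ge nL(0)$,
$$\Lambda^{-1}\le(1-e^{-n})^{-1}\int_0^{s_0}e^{-s\Lambda}ds .$$

Given $D=0$, the mean of $e^{-s\Lambda}$ is $(1-g(s))^n\le e^{-ng(s)}$. In general $\Lambda$ includes all but at most $D$ nulls, so
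$$e^{-s\Lambda}\le2^D\prod_{j\text{ null}}\frac{1+e^{-sL_j}}2 .$$
Given $D$, the right side has mean at most $2^De^{-ng(s)/2}$. Finally,
$$E[(D+1)2^D;D\ge1]\le\tfrac43(E4^D-1)\le\tfrac43(e^{3Sq}-1).\qquad∎$$

Suppose now that $\xi\le4b$. For $s\le1/\ell$, restricting the expectation to $|Z|\le b$ gives $g(s)\ge sq/2$.

For $1/\ell\le s\le s_0$, write $s=1/L(t)$ with $0\le t\le b$. The function $p(t)e^{t^2/2}$ is decreasing, and $s\ell\le e^{\xi(b-t)}\le e^{4b(b-t)}$. Hence
$$g(s)\ge\frac{p(t)}2\ge\frac{e^{b(b-t)/2}}{2N}\ge\frac{(s\ell)^{1/8}}{2N}.\tag{13}$$
In this range we also have $g(s)\ge g(1/\ell)\ge q/(2\ell)$. Averaging these two lower bounds gives
$$I_1\le I_{1/2}\le\frac8{Nq}+\frac C\ell e^{-Nq/(16\ell)}\le\frac C{Nq}.$$
Lemma 5 now yields
$$\mathcal E\ge cNSq\qquad\text{if }\xi\le4b\text{ and }Sq\le1.\tag{14}$$

### 5.2 The cost of confusing two supports

Suppose that $\xi\ge3b$, and let $H=[\xi/2,\xi/2+1/4]$. For a set $J$ of size $S-1$ and a pair $\{k,l\}$ disjoint from $J$, consider the event that

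* $|y_k|,|y_l|\in H$;
* $|y_j|$ lies above $H$ for $j\in J$;
* all other $|y_j|$ lie below $H$.

These $\binom NS Sn/2$ events are disjoint. On each of them,
$$|\delta-y_{J\cup\{k\}}|^2+|\delta-y_{J\cup\{l\}}|^2\ge(y_k^2+y_l^2)/2\ge\xi^2/4 .$$

Insert this in (12). Since $\xi/2-1/4\ge b$, each of the $N-2$ coordinates other than $k,l$ contributes a probability factor of at least $1-1/N$. Since $L(\xi/2+u)\ge e^{\xi u}/2$,
$$E_0\big[\min(L_k,L_l);\ |y_k|,|y_l|\in H\big]\ge\frac{e^{-\xi^2/4}}\pi\iint_{[0,1/4]^2}e^{-\xi|u-v|/2-(u^2+v^2)/2}\,du\,dv\ge\frac c\xi e^{-\xi^2/4}.$$
Therefore
$$\mathcal E\ge cNS\,\xi e^{-\xi^2/4}\qquad\text{if }\xi\ge3b.\tag{15}$$

### 5.3 Conclusion

First let $Sq\le1$.

* If $\xi\le3b$, then $\bar\Phi(\xi-b)\ge\bar\Phi(2\xi/3)\ge c(1+\xi)e^{-\xi^2/4}$. So $\omega\le Cq$, and (14) suffices.
* If $3b\le\xi\le4b$, combine (14) and (15).
* If $\xi\ge4b$, then $\bar\Phi(\xi-b)\le e^{-9\xi^2/32}\le e^{-\xi^2/4}$, and (15) suffices.

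In each case $R(\xi)-S\ge cNS\omega(\xi)$.

Now let $Sq>1$. As a function of $\xi$, $q$ is continuous and decreasing, and $q(2b)\le1/(2N)$. So there is $\xi'\in(\xi,2b)$ with $Sq(\xi')=1$. By (14), $R(\xi)\ge R(\xi')\ge S+cN$. This completes the proof of Theorem 2. ∎

## 6. Proof of Theorem 3

Put
$$\gamma(s)=\int_{\mathbb R}\big(1-e^{-se^{\beta v}}\big)e^{-v}dv=\Gamma(1-1/\beta)s^{1/\beta},\qquad\zeta=\int_0^\infty e^{-\gamma(s)}ds=\frac{\Gamma(1+\beta)}{\Gamma(1-1/\beta)^\beta}.$$
Since $\ell\sim\frac12e^{\xi b-\xi^2/2}$, we must show that $R-S\sim S\ell/\zeta$.

### 6.1 Three limits

Substitute $|Z|=b+v/b$. Then $N$ times the density of $v$ is $c_Ne^{-v-v^2/(2b^2)}$ on $v\ge-b^2$, where $c_N\to1$ by Mills' ratio. Also $L(Z)/\ell\to e^{\beta v}$ for fixed $v$, and $L(Z)/\ell\le2e^{\xi v/b}$. Since $\beta>1$, dominated convergence gives
$$Ng(s/\ell)\to\gamma(s),\qquad\frac N\ell E\big[L(Z)e^{-sL(Z)/\ell}\big]\to\gamma'(s),\qquad\frac{Nq}\ell\to\frac1{\beta-1}.\tag{16}$$
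By monotonicity in $s$, the first two limits are locally uniform on $(0,\infty)$. The third shows that
$$\varepsilon:=S\ell/N\asymp Sq\to0 .$$

### 6.2 Lower bound

Eventually $\xi\le4b$, and $\ell s_0\to\infty$. By (16), with (13) supplying domination,
$$\ell I_a\to\int_0^\infty e^{-a\gamma(s)}ds\qquad(a=\tfrac12,1).$$
Multiplying Lemma 5 by $\ell$ gives $S\ell/\mathcal E\le\zeta+o(1)$, uniformly in $\delta$. Hence $R-S\ge(1-o(1))S\ell/\zeta$.

### 6.3 Upper bound

Fix $a\in(0,1)$, and write $C_a$ for constants that may depend on $a$ and $\beta$. Put $\zeta_a=\int_a^{1/a}e^{-\gamma(s)}ds$ and
$$m_s=1-g(s/\ell),\qquad u_j^{(s)}=\frac{e^{-sL_j/\ell}}{m_s},\qquad\psi_k=\frac1{\zeta_a}\int_a^{1/a}e^{-\gamma(s)}\,\Psi\big((u_j^{(s)})_{j\ne k}\big)\,ds .$$
Define $\delta_k=y_k\psi_k$ if $|y_k|\le b$, and $\delta_k=\delta_k^*$ otherwise.

By (16), $0\le u_j^{(s)}\le1+C_a/N$ for $s\in[a,1/a]$. So property 3 holds with $K\le C_a$. Also $E_xu_j^{(s)}=1$ when $x_j=0$. The argument of Section 4 therefore shows that $\delta$ is unbiased.

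Let $x\in\Theta(\xi)$ have support $T$. Using (9) and (10) on the events $|y_k|>b$, we get
$$E_x|\delta-x|^2-S\le\sum_{k\notin T}E_x\psi_k^2+C_aSb^2q+CNS\chi.\tag{17}$$
The second term is $o(S\ell)$, because $q\asymp\ell/N$. So is the third, because $1<\beta<2+\sqrt2$ and
$$N\chi/\ell\le\exp\big\{\tfrac14b^2(\beta^2-4\beta+2+o(1))\big\}\to0 .$$

It remains to estimate $E_x\psi_k^2$ for $k\notin T$. Let $O$ be the set of the $n-1$ indices outside $T\cup\{k\}$, and put
$$\Psi_0(u)=\Big(\sum_{l\in T}u_l\Big)\prod_{j\in O}u_j=\sum_J|J\cap T|\,1\{O\subset J\}\,\pi_J(u).$$
The coefficients of $\pi_J$ in $\Psi$ and $\Psi_0$ agree when $|J\cap T|\le1$. Otherwise they differ by at most $\binom{|J\cap T|}2$. Hence, for $u=u^{(s)}$,
$$|\Psi(u)-\Psi_0(u)|\le K\sum_{\{l,l'\}\subset T}u_lu_{l'} .$$

The variables $u_l^{(s)}$ are independent, bounded, and decreasing in $|y_l|$. By (16), $\sum_{l\in T}E_xu_l^{(s)}\le C_a\varepsilon$. Expanding the square therefore gives
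$$E_x\big|\Psi(u^{(s)})-\Psi_0(u^{(s)})\big|^2\le C_a\varepsilon^2 .$$

Next, by independence and (16), uniformly in $s,t\in[a,1/a]$ and $x\in\Theta(\xi)$,
$$\begin{aligned}E_x\big[\Psi_0(u^{(s)})\Psi_0(u^{(t)})\big]&\le\Big(\sum_{l\in T}E_x\big[u_l^{(s)}u_l^{(t)}\big]+C_a\varepsilon^2\Big)\Big(\frac{m_{s+t}}{m_sm_t}\Big)^{n-1}\\&\le(1+o(1))\,\varepsilon\,\gamma'(s+t)\,e^{\gamma(s)+\gamma(t)-\gamma(s+t)}.\end{aligned}$$
By Minkowski's inequality,
$$E_x\psi_k^2\le(1+o(1))\frac\varepsilon{\zeta_a^2}\int_0^\infty\!\!\int_0^\infty\gamma'(s+t)e^{-\gamma(s+t)}\,dt\,ds=(1+o(1))\frac{\varepsilon\zeta}{\zeta_a^2}.$$
Since $n\varepsilon\le S\ell$, (17) gives $\limsup(R-S)/(S\ell)\le\zeta/\zeta_a^2$. Letting $a\to0$ proves the asymptotic formula.

Finally, let $\xi=2b+t/b$. Then $\beta=2$, $S\bar\Phi(\xi-b)=O(S/N)\to0$, and $e^{\xi b-\xi^2/2}\to e^{-t}$. The constant is $\Gamma(1/2)^2/(2\Gamma(3))=\pi/4$, which proves (2). ∎

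**Remark.** The lower bound was proved for the average (12). For unbiased estimators that commute with permutations and sign changes, it therefore holds pointwise at $(\xi,\dots,\xi,0,\dots,0)$. These are the vectors used for the threshold experiment in [1].
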